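\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\IG}{\mathcal{I}}
\newcommand{\AG}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sp}{\mathcal{S}}

\title{A short proof that fan-planar graphs have thickness at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof that fan-planar graphs have thickness at most three}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Cheong, Pfister, and Schlipf showed that three colors suffice to color the
edges of a strongly fan-planar drawing so that crossing edges get different
colors, and that two suffice if the graph is bipartite. We give short,
elementary proofs of both results. The proofs also apply to weakly fan-planar
drawings, which answers a question of the same authors.
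\end{abstract}

\section{Introduction}

Graph drawing beyond planarity studies drawings in which edges may cross, but
only in restricted ways; see~\cite{DLM} for a survey. For each such
restriction one can ask how many crossing-free layers are needed to hold all
the edges.

\textbf{Thickness.}
A graph has \emph{thickness} at most~$t$ if it is the union of $t$ planar
graphs~\cite{Tutte}. One way to prove such a bound is to fix a drawing and
color its edges with $t$ colors so that crossing edges get different colors.
This proves more, since all layers then come from the same drawing. Hendrey,
Karol, and Wood~\cite{HKW} showed that $\mathcal{O}(k^3\log k)$ colors suffice
for simple drawings in which no edge is crossed by more than $k$ independent
edges. We are interested in the exact number of colors for an important special
case of $k=1$.

\textbf{Fan-planar graphs.}
Kaufmann and Ueckerdt~\cite{KU} introduced drawings in which the edges that
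cross an edge~$e$ all start at one vertex and all reach~$e$ from the same side.
These are now called \emph{weakly fan-planar}. They can also be described by
two forbidden patterns: (I)~an edge~$e$ is crossed by two independent edges;
(II)~an edge~$e$ is crossed by two adjacent edges, and the closed curve formed
by the three edges encloses exactly one endpoint of~$e$. A \emph{strongly
fan-planar} drawing also avoids pattern~(III), in which this curve encloses
both endpoints of~$e$. Some graphs have a weakly fan-planar drawing but no
strongly fan-planar one~\cite{CFKPS}. In both classes the maximum number of
edges is $5n-10$ for large~$n$~\cite{KU,CFKPS,AK}.

Cheong, Pfister, and Schlipf~\cite{CPS} proved that three colors suffice for
strongly fan-planar drawings, and two if the graph is bipartite. They classify
the chordless cycles in the intersection graph of the edges, select a special
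edge in each odd one, and analyze how the selected edges can cross. This takes
a structure theorem and eleven lemmas, and it relies on excluding
pattern~(III). Their first open problem asks whether the results hold for
weakly fan-planar graphs.

\textbf{Our Contribution.}
We prove both results for all weakly fan-planar drawings, without studying
cycles of the intersection graph. The idea is to color \emph{vertices} instead
of edges. The common endpoint of the edges crossing~$e$ is called the anchor
of~$e$. Join two anchors whenever they belong to two edges that cross. In a
minimal counterexample, the resulting graph turns out to be outerplanar once
its bridges are deleted. It is therefore $3$-colorable, and each edge can take
the color of its anchor. The argument consists of three short lemmas, and
uses only the Jordan curve theorem and the $3$-colorability of outerplanar
graphs. The bipartite case takes a few lines.

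We borrow the notions of anchor and spike from~\cite{CPS}, and the description
of fan-planarity by directions of crossings from Klemz et al.~\cite{KKRS}. The
closest precursor of our Lemma~\ref{lem:clean} is Lemma~1 of Kaufmann and
Ueckerdt~\cite{KU}, who move from crossing to crossing until they find a cell
incident to two given vertices. Their lemma fails when pattern~(III) is
allowed. We use the same step, but measure its progress against a cycle of
anchors, which makes it unnecessary to exclude~(III).

\section{Preliminaries}
\label{sec:def}

Graphs are finite and have no loops or parallel edges. As in~\cite{CPS},
drawings are \emph{simple}:
\begin{itemize}
\item[(S)] Two edges have at most one point in common, which is either a common
endpoint or a proper crossing. No three edges cross in one point.
\end{itemize}
Edges are simple arcs, which we may take to be polygonal, and they do not pass
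through vertices. We write $e[p,q]$ for the part of edge~$e$ between the
points $p$ and~$q$. The \emph{intersection graph}~$\IG$ of a drawing of~$\G$
has the edges of~$\G$ as its vertices, two of them being adjacent if they
cross.

From now on, \emph{fan-planar} means weakly fan-planar, that is:
\begin{itemize}
\item[(F)] Every crossed edge~$e$ has an \emph{anchor} $v(e)$, a vertex
incident to all edges that cross~$e$. When these edges are directed away
from~$v(e)$, they all reach~$e$ from the same side.\footnote{This is equivalent
to excluding (I) and~(II). Two adjacent edges crossing~$e$ form pattern~(II)
exactly if, directed away from their common endpoint, they reach~$e$ from
opposite sides. Pairwise adjacent edges form a star or a triangle, and the
edges of a cyclically directed triangle crossing~$e$ would have to cross it in
three pairwise opposite directions.}
\end{itemize}
Deleting edges preserves (S) and~(F). The anchor of~$e$ is unique if $e$ is
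crossed at least twice. If $e$ and~$f$ cross, then $v(e)$ is an endpoint of~$f$
and $v(f)$ is an endpoint of~$e$, so $v(e)\neq v(f)$ by~(S).

Two edges crossing at~$x$ cut a small disk around~$x$ into four quadrants.
Suppose that a Jordan curve \emph{turns} at~$x$, that is, it arrives along one
of the edges and leaves along the other. Then one of the two open regions
bounded by the curve contains exactly one quadrant. We call this region the
\emph{narrow side} of the curve at~$x$; it may be bounded or unbounded. The two
branches at~$x$ that the curve does not use start into the other region.

Let $f$ and~$g$ cross~$e$ at $x$ and~$y$, and let $v=v(e)$. By~(S), the arcs
$f[v,x]$, $e[x,y]$, and $g[y,v]$ form a Jordan curve, and by~(F) this curve has
the same narrow side at~$x$ and at~$y$. We call this region the \emph{spike}
$\Sp(e;f,g)$. The four remaining pieces of $e$, $f$, and~$g$ start into the
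other region, and by~(S) they never return to the curve. Hence:
\begin{itemize}
\item[(O)] All endpoints of $e$, $f$, and~$g$ other than~$v(e)$ lie outside the
closure of the spike $\Sp(e;f,g)$.
\end{itemize}

\section{Characterizing the crossings along an edge}
\label{sec:edge}

Each edge that crosses $e=ab$ has its anchor at~$a$ or at~$b$. We show that,
going from~$a$ to~$b$, we meet the edges anchored at~$a$ first. For this we
assume:
\begin{itemize}
\item[(T)] Every edge of the drawing is crossed at least twice.
\end{itemize}

\begin{lemma}
\label{lem:order}
In a fan-planar drawing with property~(T), let $f$ and~$g$ cross $e=ab$ at $x$
and~$y$, where $a,x,y,b$ lie on~$e$ in this order. If $v(g)=a$, then $v(f)=a$.
\end{lemma}
\begin{proof}
Suppose that $v(g)=a$ and $v(f)=b$, and put $v=v(e)$; see
Fig.~\ref{fig:proofs}(a). By~(T), some edge $f'\neq e$ crosses~$f$, and some
edge $g'\neq e$ crosses~$g$. Then $f'$ is incident to~$b$ and $g'$ is incident
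to~$a$, so neither crosses~$e$. Since $e$ is the only edge incident to both $a$
and~$b$, the edge~$f'$ does not cross~$g$, and $g'$ does not cross~$f$. Let $t$
be the crossing of $g$ and~$g'$.

We first show that $t\notin g[v,y]$. Otherwise $t$ is the only point of~$g'$ on
the boundary of $\Sp=\Sp(e;f,g)$. When directed away from~$a$, the edges $g'$
and~$e$ reach~$g$ from the same side by~(F). As $e$ arrives along $e[x,y]$,
this is the side on which $\Sp$ lies. So $g'$ is in~$\Sp$ just before~$t$, and
therefore $a\in\Sp$, contradicting~(O).

Now consider the spike $\R=\Sp(f;e,f')$. By~(O), the vertex~$a$ and both
endpoints of~$f$ lie outside its closure. The edge~$g$ starts at the
endpoint~$v$ of~$f$ and meets the boundary of~$\R$ only once, crossing it
at~$y$. So the part of~$g$ beyond~$y$ lies in~$\R$, and in particular $t\in\R$.
Thus $g'$, which starts at~$a$, enters~$\R$. It can cross the boundary only
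along~$f'$, and only once, so its second endpoint lies in~$\R$. Now $f'$ is
crossed by both $f$ and~$g'$, and by~(F) these two edges share an endpoint. But
neither~$a$ nor a point of~$\R$ is an endpoint of~$f$, a contradiction. \qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,font=\small,
    vx/.style={circle,fill,inner sep=1.3pt}]
  \begin{scope}
    \fill[black!12] (2.2,0)--(6,0)--(5.2,1.4)--(1.267,1.4)--cycle;
    \fill[black!25] (3,-1.2)--(2.2,0)--(3.8,0)--cycle;
    \draw (0,0) node[vx]{} -- (6,0) node[vx]{};
    \draw (3,-1.2) node[vx]{} -- (1,1.8) node[vx]{};
    \draw (3,-1.2) -- (4.4,0.9) node[vx]{};
    \draw (6,0)--(5.2,1.4)--(0.8,1.4) node[vx]{};
    \draw[thick] (0,0)--(0.3,2.2)--(2.6,2.2)--(3.1,0.45)--(5,0.45) node[vx]{};
    \node[below] at (0,0) {$a$};      \node[below] at (6,0) {$b$};
    \node[below] at (3,-1.2) {$v$};   \node[below] at (1,0) {$e$};
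    \node[below left] at (2.25,0) {$x$};
    \node[below right] at (3.75,0) {$y$};
    \node at (3.98,0.68) {$t$};
    \node at (2.4,-0.8) {$f$};        \node at (3.6,-0.8) {$g$};
    \node[above] at (4.4,1.4) {$f'$}; \node[above] at (1.5,2.2) {$g'$};
    \node at (3,-0.4) {$\Sp$};        \node at (2.35,0.75) {$\R$};
    \node at (0,-1.4) {(a)};
  \end{scope}
  \begin{scope}[xshift=7.8cm]
    \fill[black!12] (1,0.75)--(2,1.5)--(4,0)--cycle;
    \fill[black!25] (0,0)--(1,0.75)--(4,0)--(3.2,-1)--(0.8,-1)--cycle;
    \draw (0,0) node[vx]{} -- (2.9,2.175) node[vx]{};
    \draw (4,0) node[vx]{} -- (1.1,2.175) node[vx]{};
    \draw[thick] (4,0) -- (0.1,0.975) node[vx]{};
    \draw[dashed,thick] (0,0)--(0.8,-1)--(3.2,-1)--(4,0);
    \node[left] at (0,0) {$u$};       \node[right] at (4,0) {$w$};
    \node[above] at (2,1.55) {$x$};   \node[above] at (0.95,0.8) {$z$};
    \node at (2.85,1.8) {$f$};        \node at (1.15,1.8) {$e$};
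    \node[above] at (0.35,0.95) {$g$};
    \node[below] at (2,-1) {$P$};     \node at (2,-0.25) {$\R_z$};
    \node at (-0.2,-1.4) {(b)};
  \end{scope}
\end{tikzpicture}
\caption{(a) Proof of Lemma~\ref{lem:order}: the edge~$g'$ must end in~$\R$.
(b) Proof of Lemma~\ref{lem:clean}: $\R_x$ is the whole shaded region, and
$\R_z$ is its darker part.}
\label{fig:proofs}
\end{figure}

Assume~(T), and let $e$ and~$f$ cross at~$x$, with anchors $u=v(e)$ and
$w=v(f)$. The \emph{elbow} of~$x$ is the simple arc
\[
  \gamma_x=f[u,x]\cup e[x,w],
\]
which joins $u$ to~$w$ and contains no other vertex. We say that $x$
and~$\gamma_x$ have \emph{type}~$uw$, regarded as an unordered pair.

\begin{corollary}
\label{cor:elbows}
In a fan-planar drawing with property~(T), every crossing on~$\gamma_x$ has the
same type as~$x$. Elbows of different types meet only in common endpoints.
\end{corollary}
\begin{proof}
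With the notation above, let an edge~$g$ cross $f[u,x]$ at $z\neq x$. Going
along~$f$ from~$u$ we meet $g$ before~$e$, and $v(e)=u$. So $v(g)=u$ by
Lemma~\ref{lem:order}, and $z$ has type $v(g)v(f)=uw$. The same argument
applies to $e[x,w]$.

The crossings cut the edges into pieces, each with a crossing at one end at
least, and an elbow is a union of such pieces. So two elbows that share an
interior point also share a crossing, and hence have the same type. \qed
\end{proof}

For bipartite graphs we only need the direction of the crossings along an edge,
and (T) plays no role.

\begin{proposition}
\label{prop:bipartite}
The intersection graph of a fan-planar drawing of a bipartite graph~$\G$ is
bipartite. In particular, $\G$ has thickness at most two.
\end{proposition}
\begin{proof}
Direct all edges from the first vertex class of~$\G$ to the second. The edges
crossing an edge~$e$ then all point away from~$v(e)$ or all point towards it,
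so by~(F) they all cross~$e$ in the same direction. Color~$e$ red if it is
crossed from left to right, and blue otherwise. If $f$ crosses~$e$ from left to
right, then $e$ crosses~$f$ from right to left. So crossing edges get different
colors. \qed
\end{proof}

\section{Coloring with three colors}
\label{sec:three}

We now turn to the main result.

\begin{theorem}
\label{thm:main}
The intersection graph~$\IG$ of every weakly fan-planar drawing, and hence of
every strongly fan-planar drawing, is $3$-colorable.
\end{theorem}

Three colors can be necessary, since the intersection graph of a pentagram is a
$5$-cycle. We also obtain the theorem in the form stated in~\cite{CPS}.

\begin{corollary}
\label{cor:thickness}
Every fan-planar drawing of a graph~$\G$ has a set~$S$ of pairwise non-crossing
edges that meets all odd cycles of~$\IG$. Moreover, $\G$ has thickness at most
three.
\end{corollary}
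\begin{proof}
Take a $3$-coloring of~$\IG$ and let $S$ be one color class. Then $\IG-S$ is
bipartite. Each color class is drawn without crossings, so it forms a planar
graph. \qed
\end{proof}

For a fan-planar drawing with property~(T), we define the \emph{anchor
graph}~$\AG$. Its vertices are the anchors, and $uw$ is an edge of~$\AG$ if
some crossing has type~$uw$. This graph has no loops, and it need not be a
subgraph of~$\G$. We want to draw its edges next to elbows. Call an
elbow~$\gamma_x$ \emph{clean} if $x$ is the only crossing on it.

\begin{lemma}
\label{lem:clean}
If the edge~$uw$ lies on a cycle of~$\AG$, then there is a clean elbow of
type~$uw$.
\end{lemma}
\begin{proof}
Choose an elbow for each of the other edges of the cycle. By
Corollary~\ref{cor:elbows}, these elbows form a simple arc~$P$ from~$u$ to~$w$
that meets the elbows of type~$uw$ only in $u$ and~$w$. So for each
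crossing~$x$ of type~$uw$, the set $P\cup\gamma_x$ is a Jordan curve that turns
at~$x$. Let $\R_x$ be its narrow side at~$x$, and choose~$x$ such that $\R_x$
is minimal under inclusion. We claim that $\gamma_x=f[u,x]\cup e[x,w]$ is
clean.

If not, we may assume by symmetry that an edge~$g$ crosses $f[u,x]$ at a point
$z\neq x$; see Fig.~\ref{fig:proofs}(b). By Corollary~\ref{cor:elbows}, $z$ has
type~$uw$, and so $\gamma_z=f[u,z]\cup g[z,w]$. By~(F), the arc $g[z,w]$
leaves~$f$ on the same side as $e[x,w]$, which is the side on which $\R_x$
lies. The interior of this arc avoids $e$ and~$f$ by~(S), and it avoids~$P$
because it is part of~$\gamma_z$. Hence $g[z,w]$ splits~$\R_x$ into two
regions, each containing one quadrant at~$z$. One of them is bounded by
$P\cup\gamma_z$, and so it is~$\R_z$. Thus $\R_z\subsetneq\R_x$, contrary to
the choice of~$x$. \qed
\end{proof}

\begin{lemma}
\label{lem:key}
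If a fan-planar drawing has property~(T) and $\IG$ is connected, then $\AG$ is
$3$-colorable.
\end{lemma}
\begin{proof}
Let $\AG'$ be obtained from~$\AG$ by deleting all bridges. For each edge~$uw$
of~$\AG'$, take a clean elbow $\gamma_x$ of type~$uw$, and draw~$uw$ closely
alongside it, on the side that has a single quadrant at~$x$. Since the elbow is
clean, the interior of the new curve meets no edge of~$\G$. The chosen elbows
have disjoint interiors by Corollary~\ref{cor:elbows}, so we obtain a plane
drawing of~$\AG'$.

Let $K$ be the union of the edges of~$\G$, without their endpoints. This set is
disjoint from the drawing of~$\AG'$, and it is connected because $\IG$ is
connected. So $K$ lies in a single face of~$\AG'$. Each vertex of~$\AG'$ is an
endpoint of an edge of~$\G$, and hence lies on the boundary of this face.
Therefore $\AG'$ is outerplanar, and so it is $3$-colorable. Now put the
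bridges back one by one. Each joins two different components, and we can
permute the colors in one of them to keep the coloring proper. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Consider a counterexample with as few edges as possible. Then $\IG$ is
connected, as otherwise we could color its components separately. Property~(T)
holds, as an edge with at most one crossing could be colored after all the
others. By Lemma~\ref{lem:key}, the anchor graph has a proper $3$-coloring.
Give each edge~$e$ the color of~$v(e)$. If $e$ and~$f$ cross, then $v(e)v(f)$
is an edge of~$\AG$, so $e$ and~$f$ get different colors. Thus $\IG$ is
$3$-colorable, a contradiction. \qed
\end{proof}

\section{Open problems}
\label{sec:open}

Two questions remain that our method does not settle.
\begin{enumerate}
\item Do three colors suffice for simple drawings in which only pattern~(I) is
forbidden? These adjacency-crossing drawings~\cite{Brandenburg} obey the same
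bound of $5n-10$ edges~\cite{AK}, but Lemmas~\ref{lem:order}
and~\ref{lem:clean} both use the condition on sides in~(F).
\item Is there a weakly fan-planar graph of thickness exactly three? For
strongly fan-planar graphs this was asked in~\cite{CPS}. The pentagram shows
only that three colors can be needed for a fixed drawing.
\end{enumerate}

\end{document}
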